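\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\H}{\mathbb H}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\h}{\vartheta}
\newcommand{\f}{\varphi}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\wX}{\widetilde X}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\title[Schwarz's map for $F_2$ via elliptic integrals]
{Schwarz's map for Appell's second system with quarter integer
parameters via elliptic integrals}
\author{Claude}
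\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matsumoto, Osafune and Terasoma found a theta function equation for the
image of Schwarz's map for Appell's system
$\cF_2(\frac12,\frac14,\frac14,\frac12,\frac12)$, and a formula for the
inverse map. We give a short proof of both results. One substitution
turns the solutions into elliptic integrals of the first kind, and the
formulas follow from Jacobi's inversion of these integrals. We also
determine the image exactly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A quotient of two independent solutions of Gauss's hypergeometric equation
$$x(1-x)f''+\big(c-(a+b+1)x\big)f'-abf=0$$
is a multi-valued function on $\C-\{0,1\}$, called Schwarz's map. For
$(a,b,c)=(\frac12,\frac12,1)$, the complete elliptic integrals $K,K'$ of
modulus $\sqrt x$ are solutions. The map is then $\tau=\ii K'/K$, where
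$\ii=\sqrt{-1}$, and Jacobi's formula
$x=\h_{10}(0,\tau)^4/\h_{00}(0,\tau)^4$ inverts it.

Appell's second system $\cF_2(a,b_1,b_2,c_1,c_2)$ is an analogue of rank $4$
in two variables $x_1,x_2$, so its Schwarz's map takes values in $\P^3$.
Matsumoto, Sasaki, Terasoma and Yoshida \cite{MSTY} showed that its double
integrals reduce to single integrals when $a=c_1=c_2$. For one choice of
parameters they identified the map with the Abel--Jacobi map of a family
of curves of genus $2$. Matsumoto, Osafune and Terasoma \cite{MOT} treated
$$\cF_2=\cF_2\big(\tfrac12,\tfrac14,\tfrac14,\tfrac12,\tfrac12\big).$$
In suitable affine coordinates $(y_1,y_2,\tau)$ of $\P^3$, they obtained an
equation for the image, and expressed $x_1$, $x_2$ and
\begin{equation}\label{eq:z}
z=\frac{1-x_1-x_2}{(1-x_1)(1-x_2)}
\end{equation}
by theta functions \cite[Theorems 8.3, 8.4 and 8.6]{MOT}. Their proof
constructs a homology basis of the curve $w^4=v^3(1-v)(1-zv)$ of genus $3$,
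splits a double cover of a Prym variety of this curve, finds the degrees of
the resulting maps to elliptic curves, and compares divisors of theta
quotients. Their appendix reproves one step by Kummer theory, on the same
foundation. We know of no other proof.

Here we obtain these results by a change of variable. Put
\begin{equation}\label{eq:S}
S=\sqrt[4]{4(1-x_1)(1-x_2)},\qquad
\delta=\frac{2\sqrt{x_1}\sqrt{x_2}}{S^2},\qquad
\text{so that}\quad z=1-\delta^2 .
\end{equation}
The substitution $s^4=4v(1-v)/(1-zv)$ splits $dv/w$ into two elliptic
differentials with radicands $1\mp\delta s^2-zs^4/4$
(Lemma \ref{lem:key}). At $s=S$, these radicands equal
$(\sqrt{x_1}\mp\sqrt{x_2})^2$. For Jacobi's function
$\sd=\mathrm{sn}/\mathrm{dn}$ with $k^2=(1-\delta)/2$, this leads to
$\tau=\ii K'/K$ and
\begin{alignat*}{2}
\sd(2Ky_1)&=S,&\qquad \sd'(2Ky_1)&=\sqrt{x_1}-\sqrt{x_2},\\
\sd(2Ky_2)&=\ii S,&\qquad \sd'(2Ky_2)&=\sqrt{x_1}+\sqrt{x_2}.
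\end{alignat*}
The left column gives the equation of the image, and the right column gives
the inverse; see Theorem \ref{th:main}. The proof uses no homology, Prym
variety or divisor. Apart from the definition of the map, we quote only
classical facts on elliptic functions.

Several ingredients come from earlier work. Lemma \ref{lem:single} is known
from \cite[\S1]{MSTY} and \cite[(4.1)]{MOT}, and we include its proof. The
function $v(1-v)/(1-zv)$ and two elliptic quotients of the curve appear in
\cite[Lemma 8.1 and Appendix]{MOT}. The idea of splitting an abelian integral
into two elliptic integrals goes back to Legendre and Jacobi. Moreover,
$\int dv/w$ is the Schwarz--Christoffel map onto an isosceles trapezoid
with base angles $\pi/4$, and Burnside and Bowman treated the half of such a
trapezoid by elliptic integrals; see \cite[pp.~103--104]{B} and
\cite[\S4]{HRV}. Our contribution is to carry out the splitting in a form
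from which the whole of Schwarz's map can be read off.

The theorem on the image in \cite{MOT} asserts an inclusion. In the appendix,
which the main proof does not need, we determine exactly which points are
attained. The description of the monodromy group in \cite[\S7]{MOT} is a
separate result, which we neither use nor reprove. Numbers in citations of
\cite{MOT} and \cite{MSTY} refer to the arXiv versions.

\section{Schwarz's map for $\cF_2$}

With $\partial_j=\partial/\partial x_j$, the system $\cF_2$ is
$$\Big[\partial_j\big(x_j\partial_j-\tfrac12\big)
-\big(x_1\partial_1+x_2\partial_2+\tfrac12\big)
\big(x_j\partial_j+\tfrac14\big)\Big]f=0\qquad(j=1,2).$$
Its regular locus is
$$X=\{x\in\C^2\mid x_1x_2(1-x_1)(1-x_2)(1-x_1-x_2)\neq0\}.$$
Let $U\subset X$ be a small ball centered at $(\varepsilon,\varepsilon)$,
where $\varepsilon>0$ is small. We fix a lift of $U$ to the universal
covering $\wX$ of $X$. Put $\zeta=e^{\pi\ii/4}$ and
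$(e_1,e_2,e_3,e_4)=(1,\ii,\zeta^3,\zeta^3)$. For $x\in U\cap\R^2$, define
$$f_j(x)=e_j\iint_{D_j}
\frac{dt_1\,dt_2}{|t_1(1-t_1)t_2(1-t_2)|^{3/4}\,(1-t_1x_1-t_2x_2)^{1/2}},$$
where
\begin{alignat*}{2}
D_1&=(0,1)\times(0,1),&\qquad D_2&=\{t_1>1,\ t_2>1,\ t_1x_1+t_2x_2<1\},\\
D_3&=(-\infty,0)\times(0,1),&\qquad D_4&=(0,1)\times(-\infty,0).
\end{alignat*}
These are the Euler integrals of \cite[\S3]{MOT}, with the phases $e_j$ of
their branches written out.

\begin{fact}[{\cite[\S\S1, 3]{MSTY}}]
The functions $f_1,\dots,f_4$ extend holomorphically to $\wX$, where they
form a basis of solutions of $\cF_2$.
\end{fact}

\begin{definition}[{\cite[\S\S3, 8]{MOT}}]
Schwarz's map for $\cF_2$ is $[f_1:f_2:f_3:f_4]:\wX\to\P^3$. We write it in
the affine coordinates
\begin{equation}\label{eq:coord}
y_1=\frac{1-\ii}{4}\cdot\frac{f_3-f_4}{f_2}+\frac12,\quad
y_2=\frac{1+\ii}{4}\cdot\frac{f_3+f_4}{f_2}-\frac{\ii}{2},\quad
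\tau=-\frac{f_1}{f_2}-\ii .
\end{equation}
\end{definition}

We shall compute on the convex set
$$V=\{x\in U\cap\R^2\mid x_1>x_2\}.$$
This suffices: since $V$ is open in $\R^2$, holomorphic functions on $\wX$
that agree on $V$ agree everywhere. For $x\in U\cap\R^2$ we have $0<z<1$,
and we take the positive roots in \eqref{eq:S}. Put
$$B=B\big(\tfrac14,\tfrac14\big),\qquad
I(\alpha,\beta)=\int_\alpha^\beta\frac{dv}{|v^3(1-v)(1-zv)|^{1/4}},$$
where $B(\cdot,\cdot)$ is the beta function.

\begin{lemma}\label{lem:single}
On $U\cap\R^2$, we have
$$(f_1,f_2,f_3,f_4)=\frac{\sqrt2B}{S}\Big(I(-\infty,0),\
\frac{\ii}{\sqrt2}I(0,1),\ \zeta^3I(0,1-x_1),\ \zeta^3I(0,1-x_2)\Big).$$
\end{lemma}

\begin{proof}
Since $f_4(x_1,x_2)=f_3(x_2,x_1)$, it is enough to treat $D_1,D_2,D_3$.
On these domains $A=1-t_1x_1$ exceeds $x_2$. The substitution
$r=(A-x_2)t_2/(A-t_2x_2)$ gives
$$\frac{dt_2}{|t_2(1-t_2)|^{3/4}(A-t_2x_2)^{1/2}}
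=\frac{1}{(A(A-x_2))^{1/4}}\cdot\frac{dr}{|r(1-r)|^{3/4}}.$$
For $D_1$ and $D_3$, the range of $r$ is $(0,1)$ and the $r$-integral is $B$.
For $D_2$, the range is $(1,\infty)$ and the $r$-integral is
$B(\frac14,\frac12)=B/\sqrt2$.

Next put $v=(1-x_1)t_1/(t_1-1)$. Then
$$1-v=\frac{A}{1-t_1},\qquad 1-zv=\frac{A-x_2}{(1-x_2)(1-t_1)},$$
and hence
$$\frac{|dt_1|}{|t_1(1-t_1)|^{3/4}(A(A-x_2))^{1/4}}
=\frac{\sqrt2}{S}\cdot\frac{|dv|}{|v^3(1-v)(1-zv)|^{1/4}}.$$
The ranges $(0,1)$, $(1,(1-x_2)/x_1)$, $(-\infty,0)$ of $t_1$ become
$(-\infty,0)$, $(1/z,\infty)$, $(0,1-x_1)$, respectively. Finally, the
substitution $v\mapsto1/(zv)$ shows that $I(1/z,\infty)=I(0,1)$.
\end{proof}

\section{Reduction to elliptic integrals}\label{sec:elliptic}

Fix $x\in V$, and define $0<k<k'<1$ by $k^2=(1-\delta)/2$ and
$k'^2=(1+\delta)/2$. Let $R_1(s),R_2(s)$ be given by $R_1(0)=R_2(0)=1$ and
\begin{equation}\label{eq:R}
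\begin{aligned}
R_1^2&=1-\delta s^2-zs^4/4=(1-k'^2s^2)(1+k^2s^2),\\
R_2^2&=1+\delta s^2-zs^4/4=(1-k^2s^2)(1+k'^2s^2).
\end{aligned}
\end{equation}
The zeros lie on the real and imaginary axes, so we can take $R_1,R_2$
continuous on the closed first quadrant and holomorphic inside it. We have
$zS^4/4=1-x_1-x_2$ and $\delta S^2=2\sqrt{x_1x_2}$, and therefore
\begin{equation}\label{eq:RS}
R_1(S)=\sqrt{x_1}-\sqrt{x_2},\qquad R_2(S)=\sqrt{x_1}+\sqrt{x_2},\qquad
0<S<1/k'.
\end{equation}
Here the inequality $S<1/k'$ follows from $R_1(S)^2>0$. Put
\begin{equation}\label{eq:K}
K=\int_0^{1/k'}\frac{ds}{R_1},\qquad K'=\int_0^{1/k}\frac{ds}{R_2},\qquad
u_j=\int_0^S\frac{ds}{R_j}\quad(j=1,2).
\end{equation}

\begin{lemma}\label{lem:key}
Where $sR_1R_2\ne0$, set
$$p_1=\frac{R_2+R_1}{2},\quad p_2=\frac{R_2-R_1}{2},\quad
v_j=1-p_j^2,\quad w_j=\frac{s^3(1-zv_j)}{2\sqrt2\,p_j}.$$
Then $w_j^4=v_j^3(1-v_j)(1-zv_j)\neq0$, and
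\begin{equation}\label{eq:split}
\frac{dv_1}{w_1}=\sqrt2\Big(\frac1{R_2}+\frac1{R_1}\Big)ds,\qquad
\frac{dv_2}{w_2}=\sqrt2\Big(\frac1{R_2}-\frac1{R_1}\Big)ds .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:R}, we have $p_1^2+p_2^2=1-zs^4/4$. Together with
$z+\delta^2=1$, this gives
\begin{equation}\label{eq:sym}
p_1p_2=\delta s^2/2,\qquad v_1+v_2=1+zs^4/4,\qquad v_1v_2=s^4/4 .
\end{equation}
Thus $v_1,v_2\ne0,1$, and they are the roots of
\begin{equation}\label{eq:quad}
4v(1-v)=s^4(1-zv).
\end{equation}
Cubing \eqref{eq:quad} and using $p_j^4=(1-v_j)^2$, we get the assertion on
$w_j^4$. Differentiating \eqref{eq:quad} at $v=v_1$, we get
$$(v_2-v_1)\,dv_1=s^3(1-zv_1)\,ds=2\sqrt2\,p_1w_1\,ds .$$
Since $v_2-v_1=R_1R_2$, this is the first formula in \eqref{eq:split}.
Replacing $R_1$ by $-R_1$ gives the second.
\end{proof}

\begin{proposition}\label{prop:values}
We have
\begin{alignat*}{2}
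I(0,1)&=2\sqrt2K,&\qquad I(0,1-x_1)&=\sqrt2\,(u_2+u_1),\\
I(-\infty,0)&=2(K+K'),&\qquad I(0,1-x_2)&=\sqrt2\,(2K+u_2-u_1).
\end{alignat*}
\end{proposition}

\begin{proof}
We integrate \eqref{eq:split} along two rays.

First let $0<s<1/k'$. Then $0<R_1<R_2$, so $p_j>0$. By \eqref{eq:sym} we
have $0<v_j<1$, and so $w_j>0$. As $(v_1,v_2)=(0,1)$ at $s=0$, we obtain
$$I(0,v_1)=\sqrt2\int_0^s\Big(\frac1{R_1}+\frac1{R_2}\Big)ds,\qquad
I(v_2,1)=\sqrt2\int_0^s\Big(\frac1{R_1}-\frac1{R_2}\Big)ds .$$
At $s=1/k'$ we have $v_1=v_2$, and the sum of these equations is
$I(0,1)=2\sqrt2K$. At $s=S$ we have $v_j=1-x_j$ by \eqref{eq:RS}, which
gives the two formulas on the right.

Next let $s=\zeta r$ with $r>0$. Now $R_1^2$ and $R_2^2$ are complex
conjugates with positive real part, and the same holds for $R_1$ and $R_2$.
So $p_1>0$, $p_2\in\ii\R$ and $v_2\geq1$. By \eqref{eq:sym},
$v_1\le -zr^4/4$. Hence $v_1$ goes from $0$ to $-\infty$ along the negative
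axis, and $w_1=\zeta^3|w_1|$. Since $-\zeta^{-3}=\zeta$, we obtain
$$\zeta\,I(-\infty,0)=\sqrt2\,(L_1+L_2),\qquad
L_j=\int_0^{\zeta\infty}\frac{ds}{R_j}.$$
The integrand $1/R_j$ is $O(|s|^{-2})$ at infinity and has only inverse
square root singularities on the axes. By Cauchy's theorem, we may therefore
turn the ray onto either side of the first quadrant. On the real side, $R_1$
is positive up to $1/k'$ and purely imaginary beyond it, so $\re L_1=K$. On
the imaginary side, $R_1(\ii r)^2=R_2(r)^2$ gives $\im L_1=K'$ in the same
way. Thus $L_1=K+\ii K'$. Exchanging $k$ and $k'$ gives $L_2=K'+\ii K$, and
so $L_1+L_2=\sqrt2\,\zeta\,(K+K')$.
\end{proof}

\begin{cor}\label{cor:coord}
On $V$, we have
$$f_2=\frac{2\sqrt2\,\ii BK}{S},\qquad \tau=\frac{\ii K'}{K},\qquad
y_1=\frac{u_1}{2K},\qquad y_2=\frac{\ii u_2}{2K}.$$
\end{cor}

\begin{proof}
Lemma \ref{lem:single} and Proposition \ref{prop:values} give $f_2$ and
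$$\frac{f_1}{f_2}=-\ii\,\frac{K+K'}{K},\quad
\frac{f_3}{f_2}=(1+\ii)\frac{u_2+u_1}{2K},\quad
\frac{f_4}{f_2}=(1+\ii)\frac{2K+u_2-u_1}{2K}.$$
Substitute these into \eqref{eq:coord}.
\end{proof}

\section{The image and the inverse of Schwarz's map}

Let $\H$ be the upper half plane. For $\mu,\nu\in\{0,1\}$ and
$(y,\tau)\in\C\times\H$, put
$$\h_{\mu\nu}(y,\tau)=\sum_{n\in\Z}
\exp\Big(\pi\ii\big(n+\tfrac\mu2\big)^2\tau
+2\pi\ii\big(n+\tfrac\mu2\big)\big(y+\tfrac\nu2\big)\Big).$$
We abbreviate $\h_{\mu\nu}(y)=\h_{\mu\nu}(y,\tau)$ and
$\h_{\mu\nu}=\h_{\mu\nu}(0,\tau)$, and set
$$\lambda(\tau)=\frac{\h_{10}^4}{\h_{00}^4},\quad
\f(y)=-\frac{\h_{00}^2}{\h_{01}\h_{10}}\cdot\frac{\h_{11}(y)}{\h_{00}(y)},\quad
\psi(y)=\frac{\h_{00}^2}{\h_{01}\h_{10}}\cdot
\frac{\h_{01}(y)\h_{10}(y)}{\h_{00}(y)^2}.$$
The following facts are classical. See \cite[Chapters 21, 22]{WW} or
\cite[\S\S20.2, 20.7, 22.2, 22.6, 22.13]{DLMF}, where
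$-\h_{11}(y),\h_{10}(y),\h_{00}(y),\h_{01}(y)$ are the theta functions
numbered $1,2,3,4$ at $\pi y$. For the covering property, see
\cite[Chapter 7, \S3]{A}.

\begin{fact}\label{fact:theta}
The functions $\h_{00}(y)$ and $\h_{11}(y)$ have no common zero. The
constants $\h_{00},\h_{01},\h_{10}$ do not vanish, and
$\h_{01}^4+\h_{10}^4=\h_{00}^4$. The map $\lambda:\H\to\C-\{0,1\}$ is an
unramified covering.
\end{fact}

\begin{fact}\label{fact:sd}
Let $k^2+k'^2=1$. Jacobi's elliptic function $\sd(u,k)$ and its derivative
$\sd'=\mathrm{cn}/\mathrm{dn}^2$ with respect to $u$ satisfy
$$(\sd')^2=(1-k'^2\sd^2)(1+k^2\sd^2),\qquad \sd(\ii u,k)=\ii\sd(u,k').$$
If $k^2=\lambda(\tau)$, then $\f(y)=\sd(\pi\h_{00}^2y,k)$ and
$\psi(y)=\sd'(\pi\h_{00}^2y,k)$.

For $0<k<1$, let $K,K'$ be the complete elliptic integrals of the first kind
of moduli $k,k'$. Then $\sd(\cdot,k)$ increases from $0$ to $1/k'$ on
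$[0,K]$, and $\tau=\ii K'/K$ satisfies $\lambda(\tau)=k^2$ and
$\pi\h_{00}^2=2K$.
\end{fact}

We continue $\sqrt{x_1},\sqrt{x_2},S,\delta$ from $V$ to $\wX$. They are
holomorphic there and have no zeros.

\begin{proposition}\label{prop:four}
The functions $y_1,y_2,\tau$ in \eqref{eq:coord} are holomorphic on $\wX$.
At every point of $\wX$, we have $\tau\in\H$, $\h_{00}(y_1)\h_{00}(y_2)\ne0$,
$\lambda(\tau)=(1-\delta)/2$, and
\begin{equation}\label{eq:four}
\begin{alignedat}{2}
\f(y_1)&=S,&\qquad \psi(y_1)&=\sqrt{x_1}-\sqrt{x_2},\\
\f(y_2)&=\ii S,&\qquad \psi(y_2)&=\sqrt{x_1}+\sqrt{x_2}.
\end{alignedat}
\end{equation}
\end{proposition}

\begin{proof}
Let $x\in V$. Substitute $s=\sd(u,k)$ in $\int ds/R_1$ and $s=\sd(u,k')$ in
$\int ds/R_2$. By Fact \ref{fact:sd}, the numbers $K,K'$ in \eqref{eq:K} are
the complete elliptic integrals, and
$$\sd(u_1,k)=\sd(u_2,k')=S,\qquad \sd'(u_1,k)=R_1(S),\qquad
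\sd'(u_2,k')=R_2(S).$$
Hence $\sd(\ii u_2,k)=\ii S$ and $\sd'(\ii u_2,k)=R_2(S)$. Corollary
\ref{cor:coord} and \eqref{eq:RS} now give all the stated equations on $V$.

On $\wX$, the function $(1-\delta)/2$ omits $0$ and $1$, because
$1-\delta^2=z\neq0$. By Fact \ref{fact:theta}, it lifts through $\lambda$ to
a holomorphic map $\hat\tau:\wX\to\H$. Since $V$ is connected, we can choose
the lift equal to $\tau$ on $V$. The equations
$$f_2=\sqrt2\,\pi\ii B\,\h_{00}(0,\hat\tau)^2/S,\qquad
f_1=-(\hat\tau+\ii)f_2$$
hold on $V$, hence on $\wX$. So $f_2$ has no zero, $\tau=\hat\tau$, and
$y_1,y_2$ are holomorphic.

After we clear the denominators $\h_{00}(y_j)$, both sides of each equation
in \eqref{eq:four} are holomorphic on $\wX$, so they agree there. In
particular, $\h_{11}(y_j)$ is $\h_{00}(y_j)$ times a holomorphic function.
As these two have no common zero, $\h_{00}(y_j)$ never vanishes.
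\end{proof}

\begin{theorem}[{\cite[Theorems 8.3, 8.4 and 8.6]{MOT}}]\label{th:main}
Schwarz's map $(y_1,y_2,\tau)$ for $\cF_2$ sends $\wX$ into the analytic
subset of $\C^2\times\H$ defined by
\begin{equation}\label{eq:image}
\h_{00}(y_1,\tau)\,\h_{11}(y_2,\tau)=\ii\,\h_{11}(y_1,\tau)\,\h_{00}(y_2,\tau).
\end{equation}
At every point of $\wX$, we have
$$\frac{1-x_1-x_2}{(1-x_1)(1-x_2)}=\frac{4\h_{01}^4\h_{10}^4}{\h_{00}^8},$$
and the inverse of the map is given by
\begin{align*}
x_1&=\frac{\h_{00}^4}{4\h_{01}^2\h_{10}^2}
\Big(\frac{\h_{01}(y_1)\h_{10}(y_1)}{\h_{00}(y_1)^2}
+\frac{\h_{01}(y_2)\h_{10}(y_2)}{\h_{00}(y_2)^2}\Big)^2,\\
x_2&=\frac{\h_{00}^4}{4\h_{01}^2\h_{10}^2}
\Big({-}\frac{\h_{01}(y_1)\h_{10}(y_1)}{\h_{00}(y_1)^2}
+\frac{\h_{01}(y_2)\h_{10}(y_2)}{\h_{00}(y_2)^2}\Big)^2.
\end{align*}
\end{theorem}

\begin{proof}
Proposition \ref{prop:four} gives
\begin{gather*}
\f(y_2)=\ii\f(y_1),\qquad z=1-\delta^2=4\lambda(\tau)(1-\lambda(\tau)),\\
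4x_1=(\psi(y_2)+\psi(y_1))^2,\qquad 4x_2=(\psi(y_2)-\psi(y_1))^2 .
\end{gather*}
Since $1-\lambda=\h_{01}^4/\h_{00}^4$, these are the four assertions.
\end{proof}

\appendix
\section{The exact image}

Let $Y$ be the set of points of $\C^2\times\H$ that satisfy \eqref{eq:image}
and
$$\h_{00}(y_1)\h_{11}(y_1)\neq0,\qquad \h_{01}^4\neq\h_{10}^4 .$$

\begin{theorem}
The image of $\Phi=(y_1,y_2,\tau):\wX\to\C^2\times\H$ is $Y$.
\end{theorem}

\begin{proof}
In this proof we regard $\delta=1-2\lambda(\tau)$, $z=1-\delta^2$ and
$S=\f(y_1)$ as functions of $(y_1,y_2,\tau)$. Then $z\ne0$, and $Y$ is
defined by $\f(y_2)=\ii S$, $S\ne0,\infty$ and $\delta\neq0$. Proposition
\ref{prop:four} shows that $\Phi(\wX)\subset Y$.

On $Y$, put $p_1=(\psi(y_2)+\psi(y_1))/2$ and $p_2=(\psi(y_2)-\psi(y_1))/2$.
By Fact \ref{fact:sd}, $\psi(y_j)^2$ is the value at $S$ of the quartic
$R_j^2$ in \eqref{eq:R}. As in \eqref{eq:sym}, it follows that
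$$p_1p_2=\delta S^2/2,\qquad 1-p_1^2-p_2^2=zS^4/4,\qquad
(1-p_1^2)(1-p_2^2)=S^4/4 .$$
Hence $g=(p_1^2,p_2^2)$ maps $Y$ into $X$, and $g\circ\Phi$ is the
projection $\wX\to X$ by Theorem \ref{th:main}. Also $\psi(y_1)$ and
$\psi(y_2)$ do not both vanish. So $Y$ is a manifold and $\tau$ is a
submersion on it.

The map $g$ is locally injective. Indeed, near any point of $Y$, the value
of $g$ determines the nonzero numbers $p_1,p_2,S,\delta$, and hence $\tau$,
$\f(y_j)$ and $\psi(y_j)$. These determine $y_j$ locally: the map
$(y,\tau)\mapsto(\f,\psi,\tau)$ is an immersion away from the poles, because
$R_1^2$ has simple roots.

We show that $Y$ is connected. Fix $\tau$ with $\delta\ne0$. The finite
critical values of $\f$ and of $-\ii\f$ are the roots of $R_1^2$ and of
$R_2^2$, respectively. These eight roots are distinct, as
$R_2^2-R_1^2=2\delta s^2$. Over their complement $W$ in $\C$, both functions
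define connected coverings. Generate $\pi_1(W)$ by eight loops, one around
each root. The four loops around the roots of $R_2^2$ act trivially on a
fiber of $\f$, so the other four generate a group that is transitive on it.
For $-\ii\f$ the roles are reversed. Thus $\pi_1(W)$ is transitive on the
product of the two fibers, and the Riemann surface
$$\{(y_1,y_2)\mid \f(y_1)=-\ii\f(y_2)\in W\}$$
is connected. The fiber of $Y$ over $\tau$ is a Riemann surface that differs
from this one only by discrete sets, so it is connected too. Now
$\tau:Y\to\{\tau\in\H\mid\delta\neq0\}$ is an open surjection with connected
base and connected fibers. Therefore $Y$ is connected.

Finally, fix $\tilde x\in\wX$, and join $\Phi(\tilde x)$ to any given point
of $Y$ by a path $\gamma$ in $Y$. Lift $g\circ\gamma$ to a path
$\tilde\gamma$ in $\wX$ starting at $\tilde x$. The paths $\gamma$ and
$\Phi\circ\tilde\gamma$ have the same initial point and the same composite
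with $g$. Since $g$ is locally injective, they coincide. So the given point
lies in $\Phi(\wX)$.
\end{proof}

\end{document}
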